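# Two-level concentration from a single tilted measure

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sambale and Sinulis showed that, under a modified logarithmic Sobolev inequality, a function with a sub-Gaussian gradient has Bernstein-type tails. We give a half-page proof from the definitions, in the same generality and with better constants. The mean value theorem selects one tilted measure. The log-Sobolev inequality is applied to that measure alone, and what remains is a linear inequality for one real number. A separate complement determines the supremum of the admissible constants in the exponent.

## 1. The theorem and its known proofs

Let $(\Omega,\mathcal F,\mu)$ be a probability space with expectation $\mathbb E$, and let $\mathcal A$ be a class of bounded measurable functions. A *difference operator* $\Gamma$ assigns to each $h\in\mathcal A$ a measurable function $\Gamma(h)\ge0$, in such a way that
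$$
ah+b\in\mathcal A,\qquad \Gamma(ah+b)=a\,\Gamma(h)\qquad(a\ge0,\ b\in\mathbb R).
$$
No chain rule is assumed. We assume the modified log-Sobolev inequality with constant $\rho>0$:
$$
\mathbb E[he^h]-\mathbb E e^h\,\log\mathbb E e^h\le\frac\rho2\,\mathbb E\big[\Gamma(h)^2e^h\big]\qquad(h\in\mathcal A).\tag{1}
$$
Let $f\in\mathcal A$, and let $g$ be a measurable function such that, for some $c,K>0$ and $C\ge1$,
$$
\Gamma(f)\le g,\qquad \mu(g\ge c+r)\le Ce^{-r^2/(2K^2)}\qquad(r\ge0).\tag{2}
$$
For $t\ge0$ write
$$
m=m(t)=\min\Big(\frac{t^2}{\rho c^2},\ \frac{t}{\sqrt\rho\,K}\Big).
$$

**Theorem A** (Sambale–Sinulis [SS, Theorem 1.1]). *Under (1) and (2), for all $t\ge0$,*
$$
\mu(f-\mathbb Ef\ge t)\le\frac{4C}{3}\,e^{-m/8}.
$$
*If moreover $\Gamma(af)=|a|\Gamma(f)$ for all $a\in\mathbb R$, then*
$$
\mu(|f-\mathbb Ef|\ge t)\le 2C\,e^{-m/12}.
$$

### Previous work

The simplest proof of Theorem A that I know is the original one. It rests on the inequality of Bobkov and Götze [BG, Theorem 2.1],
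$$
\mathbb E e^{f-\mathbb Ef}\le\big(\mathbb E e^{\alpha\Gamma(f)^2}\big)^{\rho/(2\alpha-\rho)}\qquad(\alpha>\rho/2).\tag{3}
$$
This inequality is proved by combining entropy duality, Herbst's differential inequality, and convexity of the log-Laplace transform of $\Gamma(f)^2$. Versions of that argument for product measures appear in [Mas] and [BLM]. Starting from (3), the proof in [SS] estimates the Laplace transform of $(g-c)_+^2$ and then treats the Gaussian and exponential ranges of $t$ separately.

Two related approaches do not give Theorem A as stated.

- Klochkov and Zhivotovskiy [KZ, Lemma 1.3] had obtained a closely related bound from entropy duality, with an unspecified constant and an extra term in the Gaussian denominator.
- Adamczak, Polaczyk and Strzelecki [APS] obtain multilevel concentration through Beckner inequalities and moment estimates. They need a bilinear form of Dirichlet type, which a general $\Gamma$ does not provide.

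### What is new

We prove the following stronger statement directly.

**Theorem 1.** *Under (1) and (2), for all $t\ge0$,*
$$
\mu(f-\mathbb Ef\ge t)\le\big(4C\,e^{-m}\big)^{1/6}.
$$

The proof applies (1) to exactly one function. Its other tools are the mean value theorem, the inequality $\log u\le u-1$, and Markov's inequality. It uses neither (3) nor any other quoted result.

The new step is (4) below. It produces a single density whose entropy lies below the log-Laplace transform of $f$ and whose energy lies above it. I have not found this step in the literature.

Section 2 is the complete proof of Theorems 1 and A. Section 3 compares it with the earlier proof. Section 4, which is not needed for either theorem, gives sharp constants.

## 2. The proof

We may assume that $\mathbb Ef=0$ and $t>0$. Put
$$
\lambda=\frac m{4t},\qquad \psi(s)=\log\mathbb Ee^{sf},\qquad L=\psi(\lambda).
$$
Then $L\ge0$, since $\mathbb Ee^{\lambda f}\ge\mathbb E(1+\lambda f)=1$. By the definition of $m$, we have $\rho\lambda^2c^2\le m/16$ and $\rho\lambda^2K^2\le1/16$.

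**A density from $f$.** As $s\to0$, $\psi(s)/s\to\mathbb Ef=0$. The mean value theorem for $\psi(s)/s$ on $[0,\lambda]$ therefore gives an $s\in(0,\lambda)$ with
$$
\frac L{\lambda^2}=\frac{s\psi'(s)-\psi(s)}{s^2}=\frac{\mathbb E[p\log p]}{s^2},\qquad\text{where } p=e^{sf-\psi(s)},\quad \mathbb Ep=1.
$$
By (1) with $h=\log p$, the last quotient is at most $\frac\rho2\mathbb E[pg^2]$. Since also $s<\lambda$,
$$
\mathbb E[p\log p]\ \le\ L\ \le\ \frac{\rho\lambda^2}{2}\,\mathbb E[pg^2].\tag{4}
$$

**A sub-density from $g$.** Put
$$
q=\frac1{\sqrt{4C}}\exp\frac{(g-c)_+^2}{4K^2}.
$$
For $w\ge\frac12$, hypothesis (2) with $r^2=2K^2\log(4Cw^2)$ gives $\mu(q>w)\le1/(4w^2)$. Hence
$$
\mathbb Eq\le\frac12+\int_{1/2}^\infty\frac{dw}{4w^2}=1.
$$
Taking expectations in $p\log(q/p)\le q-p$ now yields
$$
\mathbb E[p\log q]\le\mathbb E[p\log p].\tag{5}
$$

**Conclusion.** Pointwise,
$$
\tfrac12g^2\le c^2+(g-c)_+^2=c^2+2K^2\log(4C)+4K^2\log q .
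$$
So (4) and (5) give
$$
L\le\rho\lambda^2\big(c^2+2K^2\log(4C)+4K^2L\big)\le\frac m{16}+\frac{\log(4C)}8+\frac L4 .
$$
Thus $L\le \frac m{12}+\frac16\log(4C)$. Since $\lambda t=m/4$, Markov's inequality gives
$$
\mu(f\ge t)\le e^{L-m/4}\le(4C)^{1/6}e^{-m/6}.
$$
This proves Theorem 1. ∎

**Theorem A follows.** Since $2<(4/3)^3$ and $C\ge1$, we have $(4C)^{1/6}\le4C/3$, which gives the first assertion. For the second, apply Theorem 1 to $f$ and to $-f$. The probability $Q=\mu(|f-\mathbb Ef|\ge t)$ then satisfies
$$
Q\le\sqrt Q\le\sqrt{8C/3}\;e^{-m/12}\le2Ce^{-m/12}.\qquad∎
$$

## 3. Comparison and remarks

**What has been removed.** The earlier proof compares two functions of a parameter, the Laplace transforms of $f$ and of $\Gamma(f)^2$. Here the second transform never appears. The function $g$ enters through one sub-density $q$, which does not depend on $s$, $\lambda$ or $t$.

| Proof in [SS], including that of (3) | Section 2 |
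|---|---|
| (1) and entropy duality for a continuum of tilts, each with its own test function | (1) once, and $\log u\le u-1$ once |
| Integration of a differential inequality | The mean value theorem |
| Convexity of $u\mapsto\log\mathbb Ee^{u\Gamma(f)^2}$, to bound the resulting integral | Not needed |
| A bound on the Laplace transform of $(g-c)_+^2$ over a range of parameters | $\int_{1/2}^\infty dw/(4w^2)=1/2$ |
| Separate estimates in two ranges of $t$ | One linear inequality for $L$ |

**What is borrowed.** The formula for the derivative of $\psi(s)/s$ is Herbst's; see, for example, [Mau, Section 2]. Inequality (5) is Gibbs' inequality, the elementary half of entropy duality. The idea of absorbing an entropy term into the left-hand side appears in [BG] and [Mas]. The splitting of $g^2$ and the value of $\lambda$ are as in [SS].

**Inequality (3) is a by-product.** The derivation of (4) is valid for every $\lambda>0$ and does not use the tail bound on $g$. Take $\lambda=1$, $g=\Gamma(f)$ and $q=e^{\alpha g^2}/Z$, where $Z=\mathbb Ee^{\alpha g^2}$ may be assumed finite. Then (4) and (5) give
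$$
\frac{2\alpha}\rho L\le\alpha\,\mathbb E[pg^2]\le L+\log Z,
$$
which is (3).

**Unbounded functions.** As noted in [SS, Section 3], Theorem A formally concerns $f\in\mathcal A$ and is extended by truncation. The same extension applies here. Suppose that $f_n\in\mathcal A$, $\Gamma(f_n)\le g$ and $f_n\to f$ in $L^1(\mu)$. For $0<\varepsilon<t$,
$$
\mu(f-\mathbb Ef\ge t)\le\liminf_n\mu(f_n-\mathbb Ef_n\ge t-\varepsilon).
$$
Letting $\varepsilon\downarrow0$ gives Theorem 1 for $f$ with the same constants.

## 4. Complement: sharp constants

Optimizing the choice of $q$ takes a few more lines and gives the optimal leading terms. I do not know of an earlier statement of this bound for general difference operators.

**Theorem 2.** *Assume (1) and (2), and put $\ell=1+\log C$. For every $x>0$,*
$$
\mu\Big(f-\mathbb Ef\ge\sqrt\rho\,\big[c\sqrt{2x}+Kx+2K\sqrt{\ell x}\,\big]\Big)\le e^{-x}.
$$

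*Proof.* Assume $\mathbb Ef=0$. Multiplying $\Gamma,g,c,K$ by $\sqrt\rho$, we may also assume $\rho=1$. Put
$$
\sigma=c+K\sqrt{2\ell},\qquad X=\frac{(g-c)_+^2}{2K^2}.
$$
For $0<s<1/K$, let $p=e^{sf-\psi(s)}$ and $H=\mathbb E[p\log p]$.

By (2), $\mu(X-\log C>u)\le e^{-u}$ for $u\ge0$. So for $0<\theta<1$ the function $q=(1-\theta)e^{\theta(X-\log C)}$ has $\mathbb Eq\le1$, and (5) applies. Using $-\log(1-\theta)\le\theta/(1-\theta)$, we get
$$
\mathbb E[pX]\le\log C+\inf_{0<\theta<1}\Big(\frac H\theta+\frac1{1-\theta}\Big)=\log C+(1+\sqrt H)^2\le(\sqrt\ell+\sqrt H)^2 .
$$
Now $g\le c+K\sqrt{2X}$. Hence (1) and the triangle inequality in $L^2(p\,d\mu)$ give
$$
\sqrt{2H}\le s\,\big(\mathbb E[pg^2]\big)^{1/2}\le s\big(\sigma+K\sqrt{2H}\big).
$$
It follows that
$$
\Big(\frac{\psi(s)}s\Big)'=\frac H{s^2}\le\frac{\sigma^2}{2(1-Ks)^2},
\qquad\text{so}\qquad
\frac{\psi(\lambda)}\lambda\le\frac{\sigma^2\lambda}{2(1-K\lambda)}\quad(0<\lambda<1/K).
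$$
Choose $1/\lambda=K+\sigma/\sqrt{2x}$. Then $(\psi(\lambda)+x)/\lambda\le\sigma\sqrt{2x}+Kx$, and Markov's inequality finishes the proof. ∎

Call $\kappa>0$ *admissible* if (1) and (2) always imply
$$
\mu(f-\mathbb Ef\ge t)\le Ae^{-\kappa m}\qquad(t\ge0),
$$
with $A$ depending only on $C$ and $\kappa$. Theorem A gives $\kappa=1/8$, and Theorem 1 gives $\kappa=1/6$.

**Corollary 3.** *The supremum of the admissible constants is $2-\sqrt3\approx0.268$.*

*Proof.* Let $0<\kappa<2-\sqrt3$, so that $\sqrt{2\kappa}+\kappa<1$. With $x=\kappa m$, the threshold in Theorem 2 is at most
$$
t\big(\sqrt{2\kappa}+\kappa+2\sqrt{\ell\kappa/m}\big).
$$
This is at most $t$ once $m\ge m_0$, where $m_0$ depends only on $C$ and $\kappa$. So $\kappa$ is admissible, with $A=e^{\kappa m_0}$.

For the converse, let $\mu$ be the standard Gaussian measure on $\mathbb R$ and let $\mathcal A$ be the bounded Lipschitz functions. Put $\Gamma(h)=|h'|$, with value $0$ where $h'$ does not exist. Gross's inequality [G] states that (1) holds with $\rho=1$.

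Let $b=(1+\sqrt3)/2$, so that $b^2=b+\frac12$. For large $z$, take $c=bz$, $K=C=1$, and
$$
g(y)=c+y_+,\qquad f(y)=cu+\tfrac12u^2\quad\text{with } u=\min(y_+,z).
$$
Then (2) holds and $0\le\mathbb Ef\le c+1$. Put $t=f(z)-\mathbb Ef$. As $z\to\infty$, we have $t\sim b^2z^2$ and hence $m\sim b^2z^2$. On the other hand,
$$
\mu(f-\mathbb Ef\ge t)=\mu([z,\infty))=e^{-(1+o(1))z^2/2}.
$$
Every admissible $\kappa$ therefore satisfies $\kappa\le1/(2b^2)=2-\sqrt3$. ∎
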